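# Discontinuity of the spin-flop transition in quantum antiferromagnets of large spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the nearest-neighbor XXZ quantum antiferromagnet on $\mathbb Z^d$, $d\ge2$, with easy-axis anisotropy $\Delta>1$ and a magnetic field along the easy axis. We prove that, for every $\Delta>1$ and every sufficiently large but fixed spin, the ground-state magnetization is a discontinuous function of the field. This establishes, for these models, the first-order spin-flop transition predicted by Néel in 1936. We find the size of the jump to leading order and the transition field together with its first quantum correction. The proof requires no reflection positivity, no convergent expansion and no spectral gap.

## 1. Introduction

### 1.1 Background and outline

A weak field along the easy axis of an antiferromagnet has little effect on the staggered moments. Néel [20] predicted that, at some finite field, the moments abruptly turn away from the axis and the magnetization jumps. This *spin-flop transition* was observed in 1951 [21] and has become a standard example of a field-driven first-order transition. In lattice-gas language it is the transition from a checkerboard solid to a superfluid [17, 18].

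For the XXZ Hamiltonian, the basic model of the phenomenon, the order of the transition is a delicate matter. At the classical transition field no barrier separates the Néel and flopped states. They are joined by a continuum of "biconical," or supersolid, ground states [12]. Quantum fluctuations therefore decide whether the magnetization jumps or merely rises steeply, and for the spin-$\frac12$ chain they make the transition continuous [24]. In two and three dimensions, numerical studies indicate a jump [1, 13, 25], and the accepted explanation is that zero-point motion lifts the degeneracy; see, e.g., [23].

To our knowledge, the jump has not been proved for any finite spin. The usual reflection positivity of the antiferromagnet [9, 10] is lost in a uniform longitudinal field, which also rules out the large-spin chessboard estimates of [3]. Quantum Pirogov–Sinai theory [5, 7] treats perturbations of finitely many gapped classical ground states, whereas the flopped state has a Goldstone mode. Selection by zero-point energy is understood for a fixed finite number of spins [8], but such results do not yield a singularity in infinite volume.

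Here we prove that the jump occurs for all $d\ge2$ and $\Delta>1$, provided the spin is large enough. We do so by showing that an interval of magnetizations is forbidden. This route to a discontinuity was used by Kotecký and Shlosman [14] and, through comparison with a mean-field functional, by Biskup and Chayes [2]. Both works control fluctuations by reflection positivity. We use an energy comparison instead. A ground state containing large domains of different phases is cut along the domain walls, and each phase is completed to a trial state. Since wave functions can be taken positive, the completions cost less than the walls.

Several standard ideas enter: coherent states [16], IMS localization [6], the Modica–Mortola estimate [19], and the contours and restricted ensembles of Pirogov–Sinai theory [15, 26].

The rest of Section 1 defines the model and states the results. Section 2 proves the spin-wave bounds. Section 3 supplies the tools for cutting and joining states. Section 4 contains the contour argument and the proof of the Main Theorem.

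### 1.2 The model

Let $\mathbb T_L=(\mathbb Z/L\mathbb Z)^d$ with $L$ even. Each site carries spin operators $\mathbf S_x=(S^1_x,S^2_x,S^3_x)$ of magnitude $S\in\frac12\mathbb N$. The Hamiltonian is
$$
\sum_{\langle x,y\rangle}\bigl(S^1_xS^1_y+S^2_xS^2_y+\Delta S^3_xS^3_y\bigr)-2dSb\sum_xS^3_x ,\tag{1.1}
$$
where $b$ is the normalized field. We rotate the spins at odd sites by $\pi$ about the third axis, divide by $S^2$ and add a constant. This gives $H_L=\sum_{\langle x,y\rangle}h_{xy}$, with
$$
h_{xy}=\Delta+S^{-2}\bigl(\Delta S^3_xS^3_y-S^1_xS^1_y-S^2_xS^2_y\bigr)-bS^{-1}(S^3_x+S^3_y).\tag{1.2}
$$

Let $e_L(b)$ be the ground-state energy of $H_L$ per bond, and let $e(b)=\lim_{L\to\infty}e_L(b)$. This function is even and concave. The *magnetizations*
$$
m(b\pm)=-\tfrac12e'(b\pm)
$$
are nondecreasing in $b$. We write $m(b)$ at points of differentiability.

### 1.3 Spin-wave formalism

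Put
$$
b_c=\sqrt{\Delta^2-1},\qquad m_c=\sqrt{\frac{\Delta-1}{\Delta+1}},\qquad b=b_c+\frac\lambda S .
$$
Define $\eta>0$ by $\cosh\eta=\Delta$, and set $\alpha=\cosh\frac\eta2$ and $\beta=\sinh\frac\eta2$.

Write unit vectors as $\Omega=(\operatorname{sech}u\cos\varphi,\operatorname{sech}u\sin\varphi,\tanh u)$. Let $\mathbf n_x(\Omega)$ be obtained by replacing $u$ with $\pm(u-\eta/2)$, the upper sign for even $x$ and the lower for odd $x$. This is a conformal diffeomorphism of the sphere. It reverses orientation when $x$ is odd, and it stretches lengths by the factor $\alpha\pm\beta n^3$.

Let $U(\Omega,\Omega')$ be (1.2) at $b=b_c$, with $\mathbf S_x/S$ and $\mathbf S_y/S$ replaced by $\Omega$ and $\Omega'$. For $x$ even and $y$ odd, the addition formulas give
$$
U(\Omega,\Omega')=\frac{\cosh(u+u'-\eta)-\cos(\varphi-\varphi')}{\cosh u\cosh u'}
=\frac{|\mathbf n_x-\mathbf n_y|^2}{2(\alpha+\beta n_x^3)(\alpha-\beta n_y^3)}.\tag{1.3}
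$$
The classical ground states are thus the configurations with constant $\mathbf n$.

Let $v_x\in[0,\pi]$ be the polar angle of $\mathbf n_x$. It is a monotone, bi-Lipschitz function of the polar angle of $\Omega$. The values $v=0,\pi$ give the two Néel states, $v=\pi/2$ gives the flopped states, and all other values give biconical states. The corresponding magnetization is
$$
\mu(v)=\frac{\alpha\beta\sin^2v}{1+\beta^2\sin^2v}\in[0,m_c].
$$

With $\gamma_k=\frac1d\sum_j\cos k_j$, define the *spin-wave energy function* on $[0,m_c]$ by
$$
\Phi_\lambda(m)=g(m)-2\lambda m,\qquad
g(m)=\int_{[-\pi,\pi]^d}\frac{dk}{(2\pi)^d}\Bigl[\sqrt{(\Delta-b_cm)^2-\gamma_k^2}-(\Delta-b_cm)\Bigr].\tag{1.4}
$$
Here $\Delta-b_cm\ge1$, and $g$ is strictly concave. Hence $\Phi_\lambda$ is minimized only at endpoints, and the two endpoints tie at
$$
\lambda_c=\frac{g(m_c)-g(0)}{2m_c}.
$$
Consequently
$$
W(v)=\Phi_{\lambda_c}(\mu(v))-g(0)
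$$
is continuous and nonnegative, and its zero set is $\mathcal A=\{0,\pi/2,\pi\}$.

### 1.4 Main results

We start with the statement that spin-wave theory gives the correct limit.

**Theorem 1.1.** *For every $\lambda\in\mathbb R$,*
$$
\lim_{S\to\infty}S\,e(b_c+\lambda/S)=\min_{0\le m\le m_c}\Phi_\lambda(m).
$$
*The magnetizations at $b_c+\lambda/S$ tend to $0$ if $\lambda<\lambda_c$, and to $m_c$ if $\lambda>\lambda_c$.*

This is still compatible with a continuous magnetization at every finite $S$. Our principal result excludes that possibility.

**Main Theorem.** *Let $d\ge2$, $\Delta>1$ and $0<\epsilon<m_c/2$. There is $S_0=S_0(d,\Delta,\epsilon)$ such that, for each $S\ge S_0$, there is a field $b_t$ with*
$$
0\le m(b_t-)\le\epsilon,\qquad |m(b_t+)-m_c|\le\epsilon,\qquad
\Bigl|b_t-b_c-\frac{\lambda_c}S\Bigr|\le\frac\epsilon S .
$$
*In particular, the ground-state energy is not differentiable at $b_t$.*

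It follows from Theorem 1.1 and the next statement.

**Key Estimate.** *Under the same assumptions, if $S$ is sufficiently large, then $m(b)\notin[\epsilon,m_c-\epsilon]$ at every point $b$ where $e$ is differentiable.*

By Legendre duality, the energy at prescribed magnetization is affine on $[\epsilon,m_c-\epsilon]$, which expresses phase separation.

The theorem also applies to spin $\frac12$, or hard-core bosons, on the graph obtained by replacing each site with $2S$ sites and each bond with a complete bipartite graph. Indeed, a nonnegative ground state can be symmetrized within each group of $2S$ sites, so the two ground-state energies agree.

We do not treat small spins on $\mathbb Z^d$ itself, nor positive temperatures. We also do not prove that $m$ vanishes exactly for $0\le b<b_t$, or that there is transverse long-range order above $b_t$.

## 2. Proofs of spin-wave bounds

Throughout, $\lambda$ stays in a fixed bounded interval. The constants $c,C>0$ depend only on $d$, $\Delta$ and this interval, unless a subscript indicates otherwise. A *state* is a density matrix. We use the basis of configurations $\sigma$, where $\sigma_x$ is the eigenvalue of $S_x^3$. We write $v_x(\sigma)$ for the value of $v_x$ at $\Omega^3=\sigma_x/S$.

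### 2.1 Coherent states

Let $|\Omega\rangle$ be the spin coherent states, and let $d\Omega$ be the uniform measure of mass $2S+1$. Then [16]
$$
\int|\Omega\rangle\langle\Omega|\,d\Omega=1,\qquad
\langle\Omega|\mathbf S|\Omega\rangle=S\Omega,\qquad
\int\Omega\,|\Omega\rangle\langle\Omega|\,d\Omega=\frac{\mathbf S}{S+1}.
$$
To *measure* a site $x$ means to draw $\Omega_x$ using this resolution of the identity, condition the other spins on the outcome, and put the spin at $x$ in the state $|\Omega_x\rangle$. On average this multiplies $\mathbf S_x$ by $S/(S+1)$. So measuring a set of sites changes the mean energy of each bond touching the set by at most $C/S$, and leaves the other bonds unchanged.

Measuring all sites of a state $\rho$ gives $\operatorname{Tr}\rho h_{xy}=\mathbb E\,U(\Omega_x,\Omega_y)+O(1/S)$. By (1.3),
$$
h_{xy}\ge-C/S,\qquad \mathbb E|\mathbf n_x-\mathbf n_y|^2\le C\bigl(\operatorname{Tr}\rho h_{xy}+C/S\bigr).\tag{2.1}
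$$

The law of $\Omega^3_x$ can be generated in two steps. First draw $\sigma$ from the diagonal of $\rho$. Then draw $(1+\Omega_x^3)/2$ from the $\mathrm{Beta}(S+\sigma_x+1,S-\sigma_x+1)$ distribution. The fourth moment of $\Omega^3_x-\sigma_x/S$ is at most $C/S^2$, so for $\kappa>0$
$$
\mathbb P\bigl(|v_x(\Omega_x)-v_x(\sigma)|>\kappa\bigr)\le C_\kappa S^{-2}.\tag{2.2}
$$

### 2.2 Harmonic approximation

Fix a classical ground state $(\Omega^*_x)$ with angle $v$, and let $N_x=S-\Omega_x^*\cdot\mathbf S_x$. The Holstein–Primakoff representation [11] embeds the spin space at $x$ in the space of one oscillator, with $N_x=a_x^\dagger a_x$ and raising operator $\sqrt{2S-N_x}\,a_x$. Put
$$
t=\frac{\alpha+\beta\cos v}{\alpha-\beta\cos v},\qquad
\bar t=\frac{t+t^{-1}}2=\Delta-b_c\mu(v).
$$
We claim that, with suitable transverse frames, on vectors with finitely many quanta,
$$
Sh_{xy}\to K_{xy}-2\lambda\mu(v),\qquad
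K_{xy}=t\,a_x^\dagger a_x+t^{-1}a_y^\dagger a_y-a_xa_y-a_x^\dagger a_y^\dagger,\tag{2.3}
$$
for $x$ even and $y$ odd.

To see this, expand $h_{xy}$ at $\lambda=0$ in powers of $S^{-1/2}$. The first two terms vanish because $(\Omega_x^*,\Omega_y^*)$ is a zero of $U\ge0$. The third is the normal-ordered quadratic Taylor polynomial of $U$, with $\sqrt{2/S}\,a_x$ as the complex transverse displacement. By (1.3) and conformality, this polynomial is $S^{-1}|t^{1/2}a_x-t^{-1/2}\bar a_y|^2$, which gives (2.3). The same limit holds if $\lambda$, the ground state and the frames depend on $S$ and converge.

An *$\ell$-cube* is a cube $Q$ of $\ell^d$ sites, with $\ell\ge4$ even. Let $B(Q)$ be its set of bonds.

**Lemma 2.1.** *For every $v$, we have $\sum_{B(Q)}K_{xy}\ge|B(Q)|\bigl(g(\mu(v))-C/\ell\bigr)$.*

*Proof.* Put $F_{xy}=t^{1/2}a_x-t^{-1/2}a_y^\dagger$, so that $K_{xy}=F_{xy}^\dagger F_{xy}-t^{-1}$. The commutators $[F_{xy},F^\dagger_{x'y'}]=t\delta_{xx'}-t^{-1}\delta_{yy'}$ form a real symmetric matrix $G_Q$ indexed by bonds. If $[F,F^\dagger]=\nu$, then $F^\dagger F\ge\max(0,-\nu)$. Diagonalizing $G_Q$ therefore gives
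$$
\sum_{B(Q)}F^\dagger_{xy}F_{xy}\ge\operatorname{Tr}(G_Q)_-,
$$
where the subscript denotes the negative part.

The matrix $G_Q$ is obtained from the analogous matrix $G$ on $\mathbb T_\ell$ by deleting $d\ell^{d-1}$ rows and columns. Since $\|G\|\le C$, interlacing yields $\operatorname{Tr}(G_Q)_-\ge\operatorname{Tr}G_--C\ell^{d-1}$.

Now $G=\nabla J\nabla^T$, where $\nabla$ is the lattice gradient and $J$ is diagonal, equal to $t$ at even sites and $-t^{-1}$ at odd sites. The nonzero eigenvalues of $G$ are those of $J\nabla^T\nabla$. By Fourier transform, the latter matrix has eigenvalues
$$
2d\Bigl[\tfrac12(t-t^{-1})\pm\sqrt{\bar t^{\,2}-\gamma_k^2}\Bigr],
$$
with $k$ ranging over the $\ell^d/2$ points of the reduced Brillouin zone. The lower one is nonpositive and the upper one nonnegative. Hence $(d\ell^d)^{-1}\operatorname{Tr}G_--t^{-1}$ is the Riemann sum for $g(\mu(v))$. The integrand is uniformly Lipschitz in $k$, so the sum is within $C/\ell$ of the integral. ∎

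**Lemma 2.2.** *For each $\ell$, the following holds once $S$ is sufficiently large. For every state $\rho$, every $\ell$-cube $Q$ and every $x_0\in Q$,*
$$
\frac S{|B(Q)|}\sum_{B(Q)}\operatorname{Tr}\rho h_{xy}\ge\mathbb E\,\Phi_\lambda\bigl(\mu(v_{x_0}(\Omega_{x_0}))\bigr)-\frac C\ell ,
$$
*where $\Omega_{x_0}$ is the outcome of measuring $x_0$.*

*Proof.* Measuring $x_0$ changes the left side by at most $C/|B(Q)|$. It therefore suffices to prove the lower bound $\Phi_\lambda(\mu(v_{x_0}(\Omega)))-C/\ell$ for unit vectors on $Q$ of the form $\psi=|\Omega\rangle_{x_0}\otimes\psi'$.

Suppose this fails along a sequence $S\to\infty$, with vectors $\psi_S$. We may assume that $\lambda$ and $\Omega$ converge. The energies are then at most $C_\ell/S$. Let $\Omega^*$ be the classical ground state that equals $\Omega$ at $x_0$, and measure all sites of $\psi_S$. We have
$$
\mathbb E|\Omega_x-\Omega_x^*|^2=\frac{2(1+\langle N_x\rangle)}{S+1}.
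$$
This is $O(1/S)$ at $x_0$, and by (2.1) it is at most $C_\ell/S$ throughout $Q$. Thus $N=\sum_xN_x$ has bounded expectation. Along a subsequence, $\psi_S$ converges in norm to a unit vector $\psi$ in the domain of $N^{1/2}$.

Let $A_S=S\sum_{B(Q)}h_{xy}+C_\ell$, with the constant chosen so that $A_S\ge0$. Let $A$ be its limit from (2.3). For $\phi$ with finitely many quanta,
$$
\langle\psi_S,A_S\psi_S\rangle\ge2\operatorname{Re}\langle\psi_S,A_S\phi\rangle-\langle\phi,A_S\phi\rangle
\longrightarrow2\operatorname{Re}\langle\psi,A\phi\rangle-\langle\phi,A\phi\rangle .
$$
The form of $A$ is bounded by a multiple of $N+1$, so we may let $\phi\to\psi$. This gives $\liminf\langle\psi_S,A_S\psi_S\rangle\ge\langle\psi,A\psi\rangle$. Lemma 2.1 now yields a contradiction, provided $C$ exceeds the constant there. ∎

*Proof of Theorem 1.1.* For the lower bound, average Lemma 2.2 over all translates of $Q$, and let $S\to\infty$ and then $\ell\to\infty$.

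For the upper bound take $v\ne\pi/2$, so that $\bar t>1$. On $\mathbb T_\ell$, the operator $\sum K_{xy}$ splits into pairs of Fourier modes. In each pair use the two-mode squeezed vacuum with parameter $\theta_k$, where $\tanh2\theta_k=\gamma_k/\bar t$. Its energy is $2d\bigl[\sqrt{\bar t^{\,2}-\gamma_k^2}-\bar t\,\bigr]$. The mean occupation of each site is at most $C_v$, uniformly in $\ell$.

Approximate this vector by one with finitely many quanta, and tile the lattice with copies of it. Each bond lost or added at the boundary of a tile changes the harmonic energy by at most $C_v$. By (2.3),
$$
\limsup_{S\to\infty}Se(b)\le\Phi_\lambda(\mu(v))+C_v/\ell .
$$
Let $\ell\to\infty$ and take the infimum over $v$.

Finally, the limit is differentiable at $\lambda\neq\lambda_c$. Convergence of the magnetizations follows from concavity. ∎

## 3. Localization, surface tension and pinning

From now on $S\to\infty$ along a sequence with $\lambda\to\lambda_c$. We always take $L$ so large, depending on $S$, that $Se_L=g(0)+o(1)$. This is possible by Theorem 1.1, since $Se$ is Lipschitz in $\lambda$ uniformly in $S$. All terms $o(1)$ are uniform in such $L$ and in the states considered.

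We let $\ell\to\infty$ and $\kappa\to0$ with $S$. They do so slowly enough that Lemma 2.2 applies, $\ell^{d+1}\le S^{1/2}$, $\kappa\ge S^{-1/4}$, and the constants $C_\kappa$ in (2.2) and below are $o(S)$.

### 3.1 Positive wave functions

For a probability law $P$ on configurations, put $\mathcal E_{xy}(P)=\langle\sqrt P,h_{xy}\sqrt P\rangle$.

**Lemma 3.1.**

1. *If a state $\rho$ has diagonal $P$, then $\mathcal E_{xy}(P)\le\operatorname{Tr}\rho h_{xy}$ for every bond.*
2. *Draw $\sigma$ from $P$ and then an observation $\omega$ from a kernel $T(\omega|\sigma)$. Let $P^\omega$ be the conditional law of $\sigma$. Then*
$$
\mathbb E\,\mathcal E_{xy}(P^\omega)\le\mathcal E_{xy}(P)+C\sum_\sigma\sqrt{P(\sigma)P(\sigma')}\;\mathsf H(\sigma,\sigma')^2 .
$$
*Here $\sigma'=\sigma+1_x-1_y$, and $\mathsf H^2=\sum_\omega\bigl(\sqrt{T(\omega|\sigma)}-\sqrt{T(\omega|\sigma')}\bigr)^2$ is the squared Hellinger distance.*

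*Proof.* The off-diagonal entries of $h_{xy}$ lie in $[-C,0]$ and connect only pairs $\sigma,\sigma'$. Part 1 follows from $|\rho(\sigma,\sigma')|\le\sqrt{P(\sigma)P(\sigma')}$.

In part 2, averaging over $\omega$ restores the diagonal terms. It multiplies each off-diagonal term by $\sum_\omega\sqrt{T(\omega|\sigma)T(\omega|\sigma')}=1-\frac12\mathsf H^2$. ∎

Choose finitely many Lipschitz functions $\chi_j\ge0$ on $[-1,1]$ with $\sum_j\chi_j^2=1$. Take their supports so short that $v_x$, as a function of $\Omega^3$, varies by at most $\kappa$ on each. To *read* a set $Z$ means to observe, independently at each $x\in Z$, an index $j$ with probability $\chi_j(\sigma_x/S)^2$.

By Lemma 3.1, reading costs on average at most $C_\kappa S^{-2}=o(1/S)$ for each bond touching $Z$, and nothing for the other bonds. The conditional law is then *resolved on $Z$*: there are numbers $w_x$ such that $|v_x(\sigma)-w_x|\le\kappa$ almost surely, for all $x\in Z$.

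### 3.2 Surface tension

Let $\delta\in(0,1)$ and $R\ge20$ be independent of $S$. Let $M$ be the smallest even integer with $M\ge R\sqrt S$. For a cube $\Lambda$ of side $3M$ and $a\in\mathcal A$, set
$$
d^a_\Lambda(\sigma)=\frac1{|\Lambda|}\sum_{x\in\Lambda}|v_x(\sigma)-a| .
$$
Call $\Lambda$ *bad* if $d^a_\Lambda(\sigma)>\delta$ for all $a\in\mathcal A$.

**Lemma 3.2.** *Let $R\ge R_0(\delta)$, let $S$ be large, and let $P$ be resolved on $Z$. There are numbers $Y_Q\ge0$, indexed by the $\ell$-cubes $Q\subset Z$, with*
$$
Y_Q=\frac S{|B(Q)|}\sum_{B(Q)}\bigl(\mathcal E_{xy}(P)-e_L\bigr)+o(1),\tag{3.1}
$$
*and with the following property. If $Z$ contains the $\ell$-neighborhood of $\Lambda$, and $\Lambda$ is bad with positive $P$-probability, then*
$$
\sum_{Q\cap\Lambda\ne\emptyset}Y_Q\ge c\,\delta^{1-1/d}M^d/R .\tag{3.2}
$$

*Proof.* Measure all sites in the state $\sqrt P$, and put $f_x=\mathbb E\,v_x(\Omega_x)$. By (2.2), for $x\in Z$ we have $v_x(\sigma)=f_x+o(1)$ on the support of $P$, and $\mathbb E\,W(v_x(\Omega_x))=W(f_x)+o(1)$. By Lemma 2.2 and (2.1), the term $o(1)$ in (3.1) can be chosen so that
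$$
Y_Q\ge\max_{x\in Q}W(f_x),\qquad
\frac1{|B(Q)|}\sum_{B(Q)}(f_x-f_y)^2\le\frac{C(Y_Q+1)}S .\tag{3.3}
$$

Let $\Psi:[0,\pi]\to[0,\pi]$ equal $a$ within distance $\frac12$ of each $a\in\mathcal A$, and interpolate linearly elsewhere. We claim that $Y_Q\ge c$ whenever $\Psi(f)$ is not constant on $Q$. Indeed, if $Y_Q\le1$, then (3.3) shows that $f$ oscillates by $o(1)$ on $Q$. Some $f_x$ is then at distance at least $\frac12$ from $\mathcal A$, so $W(f_x)\ge c$.

This claim, (3.3) and the Cauchy–Schwarz inequality give, for every $Q$,
$$
\frac1{|B(Q)|}\sum_{B(Q)}|\Psi(f_x)-\Psi(f_y)|\le CS^{-1/2}Y_Q .
$$

Now suppose that the left side of (3.2) is at most $\varepsilon M^d/R$, with $\varepsilon\le1$. Each bond belongs to exactly $|B(Q)|/d$ of the $\ell$-cubes. Therefore
$$
\sum_{x\in\Lambda}W(f_x)\le M^d/R,\qquad
\sum_{\langle x,y\rangle\subset\Lambda}|\Psi(f_x)-\Psi(f_y)|\le C\varepsilon M^{d-1}.
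$$
By the first bound, the average of $\operatorname{dist}(f_x,\mathcal A)$ over $\Lambda$ is at most some $\varepsilon_R$, where $\varepsilon_R\to0$ as $R\to\infty$.

By the second bound and the coarea formula, there are levels $s_1\in(0,\frac\pi2)$ and $s_2\in(\frac\pi2,\pi)$ such that each set $\{\Psi(f)>s_j\}$ has at most $C\varepsilon M^{d-1}$ boundary bonds inside $\Lambda$. The isoperimetric inequality in a cube [4] states that
$$
\min(|E|,|\Lambda\setminus E|)\le C|\partial_\Lambda E|^{d/(d-1)},\qquad E\subset\Lambda .
$$
So, apart from $C\varepsilon^{d/(d-1)}M^d$ sites, the values $\Psi(f_x)$ lie in a single one of the three intervals cut out by $s_1$ and $s_2$. Let $a$ be the point of $\mathcal A$ in that interval. At the nonexceptional sites, $|f_x-a|\le2\pi\operatorname{dist}(f_x,\mathcal A)$. Hence, almost surely,
$$
d^a_\Lambda(\sigma)\le C\varepsilon^{d/(d-1)}+2\pi\varepsilon_R+o(1).
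$$
This is less than $\delta$ when $\varepsilon=c\delta^{1-1/d}$ with $c$ small, and $R$ and $S$ are large. ∎

### 3.3 Pinning

The next lemma brings a state to a prescribed classical value near the zero set of a slowly varying function. The original bond energies appear in it with coefficient exactly one.

**Lemma 3.3.** *Let $a\in\mathcal A$, and let $r:\mathbb T_L\to\mathbb R$ satisfy $|r_x-r_y|\le S^{-1/2}$ on bonds. Suppose that a law $P$ and a set $X$ satisfy*
$$
|v_x(\sigma)-a|\le|r_x|-\kappa\qquad\text{almost surely, for all }x\notin X .
$$
*Let $X^+$ consist of $X$ and its neighbors. For large $S$ there is a state $\rho$ such that:*

1. *$\operatorname{Tr}\rho h_{xy}\le\mathcal E_{xy}(P)+CS^{-1}\mathbf 1\{x\in X^+\text{ or }y\in X^+\}$ for every bond;*
2. *for $x\notin X^+$, the law of $\sigma_x$ is the same as under $P$;*
3. *for $x\in X$, the state at $x$ is a mixture of coherent states with $\varphi=0$ and $|v_x-a|\le|r_x|$.*

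*Proof.* Measure the sites of $X^+$ in the state $\sqrt P$. For each outcome, replace the resulting state by the square root of its diagonal. By Lemma 3.1, this replacement raises no bond energy. It leaves the sites of $X^+$ in coherent states with the measured angles $v_x$ and with $\varphi=0$.

Let $\bar v_x$ be the point of $[a-|r_x|,a+|r_x|]$ nearest to $v_x$. At the sites of $X$, replace $v_x$ by $\bar v_x$. Let $\rho$ be the average over outcomes. Properties 2 and 3 are immediate.

The last step affects only bonds with both ends in $X^+$. At an end $y\notin X$, (2.2) gives $v_y=\bar v_y$ except with probability $o(1/S)$. Thus property 1 follows from the inequality
$$
U(\bar v_x,\bar v_y)\le U(v_x,v_y)+C/S,\tag{3.4}
$$
where $U$ is evaluated at $\varphi=\varphi'=0$.

To prove (3.4), note that $U$ is a nonnegative affine function of either unit vector, vanishing when $v_x=v_y$. It therefore increases as either angle moves away from the other. Suppose $\bar v_x\le\bar v_y$, the other case being the same. If $v_x\le\bar v_x$ and $\bar v_y\le v_y$, monotonicity gives (3.4). Otherwise $\bar v_x=a+|r_x|$ or $\bar v_y=a-|r_y|$. In both cases $\bar v_y-\bar v_x\le S^{-1/2}$, so the left side of (3.4) is at most $C/S$ by (1.3). ∎

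## 4. Contours and proofs of the main results

We introduce one more small constant $p>0$. The parameters are chosen in the order $\delta$, $R$, $p$, $S$. After them comes an integer $n\ge0$, and finally a multiple $L$ of $M$ with $L\gg(n+1)M$. All estimates are uniform in $n$.

Average the diagonal of a ground state of $H_L$ over the automorphisms of the torus, and call the result $P$. By Lemma 3.1, $\sqrt P$ is a ground state. By symmetry, $\mathcal E_{xy}(P)=e_L$ for every bond.

### 4.1 Marks and labels

Partition the torus into *blocks*, the translates of $\{0,\dots,M-1\}^d$ by $M\mathbb Z^d$. Distances and adjacency of blocks are understood in the $\ell^\infty$ sense. Let $\Lambda_i$ be the union of block $i$ and its neighbors. Let $\mathcal B(\sigma)$ be the set of $i$ for which $\Lambda_i$ is bad.

Choose a nonincreasing Lipschitz function $\vartheta:[0,\infty)\to[0,\frac\pi2]$ with $\cos^2\vartheta=p$ on $[0,\delta]$ and $\vartheta=0$ on $[2\delta,\infty)$. Draw $\sigma$ from $P$. Given $\sigma$, draw independent *marks* $\tau_i\in\mathcal A\cup\{*\}$ as follows. With probability $\cos^2\vartheta(\min_ad^a_{\Lambda_i})$, put $\tau_i=*$. Otherwise let $\tau_i$ be the minimizing $a$.

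Every block is starred with conditional probability at least $p$, and exactly $p$ if it is not in $\mathcal B$. For small $\delta$, adjacent unstarred blocks have equal marks, because their cubes $\Lambda_i$ overlap.

A *cluster* is a connected component of starred blocks. It is *small* if it fits in a cube of $n^d$ blocks. Let $\Gamma=\Gamma_n$ be the union of the other clusters. In particular, $\Gamma_0$ is the set of all starred blocks.

The *hull* of a small cluster is the cluster with its holes filled. Two such hulls are either nested or at distance at least two, and each is at distance at least two from $\Gamma$. Since $d\ge2$, the blocks adjacent to a hull from the outside form a connected set [22]. For a maximal hull these blocks are unstarred, so they share one mark.

Define the *label* $\zeta_i$ to be this common mark if $i$ lies in a maximal hull, and $\tau_i$ otherwise. Then:

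- $\zeta_i=*$ exactly on $\Gamma$;
- adjacent blocks outside $\Gamma$ have equal labels;
- $\zeta_i=\tau_i$ at the blocks adjacent to $\Gamma$.

Put $q_n=\mathbb P(i\in\Gamma_n)$ and $q'_n=\mathbb P(\zeta_i\ne\tau_i)$. A cluster whose smallest enclosing cube has side $k+1$ belongs to $\Gamma_k$. Therefore
$$
q'_n\le\sum_{k<n}(2k+1)^dq_k .\tag{4.1}
$$

If we read the whole torus, (3.1) gives $\mathbb E\sum_QY_Q\le o(1)L^d$. By (3.2), $\mathbb P(i\in\mathcal B)=o(1)$. Hence, for large $S$,
$$
q_n\le q_0\le2p .\tag{4.2}
$$

The extra stars of probability $p$ serve to make the cost of observing $\zeta$ proportional to $\mathbb E|\Gamma|$, however small that may be.

**Lemma 4.1.** *Observing $\zeta$ raises the mean total energy by at most $C_{\delta,p}S^{-2}M^d\,\mathbb E|\Gamma|$.*

*Proof.* We first claim that starring a block $i$ changes $\zeta$ only if $i$ belongs to $\Gamma$ afterwards. Suppose it does not. Then $\Gamma$ is unchanged, and so are the labels outside the new maximal hull containing $i$. Both labelings are constant on the union of this hull and its outer boundary, so they agree on the hull as well.

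Let $\sigma'=\sigma+1_x-1_y$. Only the marks in $I=\{i:\Lambda_i\cap\{x,y\}\ne\emptyset\}$ have different laws under $\sigma$ and $\sigma'$, and $|I|\le2\cdot3^d$. Each $d^a_{\Lambda_i}$ changes by at most $2\pi M^{-d}\le C/S$. So the two laws of $\tau_i$ are within Hellinger distance $C_{\delta,p}/S$.

Change these laws one at a time. At the intermediate steps, adjacent unstarred marks still agree. At step $i$, condition on the other marks and use the claim together with the joint convexity of the squared Hellinger distance. The triangle inequality then shows that the laws of $\zeta$ satisfy
$$
\mathsf H(\sigma,\sigma')^2\le C_{\delta,p}S^{-2}\sum_{i\in I}\mathbb P\bigl(i\in\Gamma\bigm|\sigma,\ \tau_j=*\text{ for all }j\in I\bigr).
$$
Here we also used that the event $\{i\in\Gamma\}$ is increasing in the set of stars.

Each probability on the right is the same for $\sigma$ and $\sigma'$. It is at most $p^{-|I|}$ times either of $\mathbb P(i\in\Gamma|\sigma)$ and $\mathbb P(i\in\Gamma|\sigma')$. Insert this into Lemma 3.1, use $2\sqrt{P(\sigma)P(\sigma')}\le P(\sigma)+P(\sigma')$, and sum over bonds. ∎

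### 4.2 Energy balance

For $a\in\mathcal A$, let $V_a$ be the set of sites that lie in blocks labeled $a$ and outside $\bigcup_{i\in\Gamma}\Lambda_i$.

**Proposition 4.2.** *Let $\delta$ be small, $R\ge R_0(\delta)$ and $S$ large. Suppose that*
$$
\pi(5^dq_n+q_n')L^d\le3^d\delta\,\mathbb E|V_a|\qquad\text{for all }a\in\mathcal A .\tag{4.3}
$$
*Then $\mathbb E|\Gamma\cap\mathcal B|\le\frac14\mathbb E|\Gamma|$.*

*Proof.* Let $\varrho_x$ be the $\ell^\infty$ distance from the site $x$ to $\bigcup_{i\in\Gamma}\Lambda_i$, truncated at $M+1$. Then $Z=\{\varrho\le M\}$ is the union of the blocks within distance two of $\Gamma$.

Observe $\zeta$ and then read $Z$. Let $P^\omega$ be the resulting conditional law, and write
$$
\mathcal D_{xy}=\mathcal E_{xy}(P^\omega)-e_L,\qquad \mathsf u=\frac{M^d}{RS}.
$$
By Lemma 4.1 and the bound on the cost of reading,
$$
\mathbb E\sum_{\langle x,y\rangle}\mathcal D_{xy}\le o(1)\,\mathsf u\,\mathbb E|\Gamma| .\tag{4.4}
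$$

Choose an integer $s$ uniformly in $[M/4,M/2]$, independently of everything else, and put $D=\{\varrho\le s\}$. Every bond either touches $D$ or lies within exactly one of the sets $V_a\setminus D$. We bound these contributions from below in turn.

*Step 1: Bonds touching $D$.* Sum (3.1) over the $\ell$-cubes $Q\subset D$ and multiply by $d/S$. Each bond receives a weight in $[0,1]$. Since $D$ is a union of $|\Gamma|$ cubes of side at most $4M$, all but $C\ell M^{d-1}|\Gamma|$ of the bonds touching $D$ receive weight one. On the exceptional bonds we use $\mathcal D_{xy}\ge-C/S$.

Each $Q$ meets boundedly many $\Lambda_i$. So (3.2) gives, for every $\sigma$ in the support of $P^\omega$,
$$
\sum_{\langle x,y\rangle\text{ touching }D}\mathcal D_{xy}\ge\mathsf u\bigl(c\,\delta^{1-1/d}|\Gamma\cap\mathcal B(\sigma)|-o(1)|\Gamma|\bigr).\tag{4.5}
$$

*Step 2: A restricted ground state.* Fix $a\in\mathcal A$. Let $e^a$ be the least energy per bond among states whose diagonal satisfies
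$$
L^{-d}\sum_x\mathbb E|v_x(\sigma)-a|\le3^{d+1}\delta .\tag{4.6}
$$
A product of coherent states with $v=a$ and $\varphi=0$ satisfies (4.6) for large $S$. Hence $-C/S\le e_L\le e^a\le C/S$.

By Lemma 3.1, the minimum is attained at some $\sqrt{P_a}$ with $P_a$ invariant under the automorphisms that preserve the two sublattices. These act transitively on bonds, so $\mathcal E_{xy}(P_a)=e^a$ for every bond. Since $M$ is even, the bound (4.6) for $P_a$ also holds for the average over any single block.

*Step 3: Gluing.* Read $Z$ in an independent copy of $P_a$, obtaining a conditional law $P_a^{\omega'}$. Let $w_x$ and $w'_x$ be the resolved values for $P^\omega$ and $P_a^{\omega'}$. Define
$$
r_x=S^{-1/2}\bigl(\varrho_x\mathbf 1\{x\in V_a\}-s\bigr).
$$
A site of $V_a$ with a neighbor outside $V_a$ has $\varrho_x=1$. So $|r_x-r_y|\le S^{-1/2}$ on bonds, and $\{r>0\}=V_a\setminus D$. Let
$$
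X=\{x\in Z:|r_x|<|w_x-a|+2\kappa\},
$$
and define $X'$ in the same way from $w'$. Since $R\ge20$, we have $|r_x|\ge5$ outside $V_a\cap Z$. The sets $X$ and $X'$, together with their neighbors, lie inside $V_a\cap Z$.

Apply Lemma 3.3 to $(P^\omega,X)$ and to $(P_a^{\omega'},X')$. Restrict the first state to $\{r>0\}$ and the second to $\{r\le0\}$, and take the tensor product.

Both ends of a bond joining the two regions have $|r|\le S^{-1/2}$, so they belong to $X\cap X'$. By property 3 of Lemma 3.3, such a bond has energy at most $C/S$. The energy of the product state is therefore at most
$$
\sum_{\langle x,y\rangle\subset\{r>0\}}\mathcal E_{xy}(P^\omega)+\sum_{\langle x,y\rangle\subset\{r\le0\}}\mathcal E_{xy}(P_a^{\omega'})+\frac CS\bigl(|X|+|X'|\bigr).\tag{4.7}
$$

Under the choice of $s$, a site $x\in V_a\cap Z$ belongs to $X$ with probability at most $C(|w_x-a|+o(1))/R$. The analogous bound holds for $X'$. There are at most $5^d|\Gamma|$ blocks in $V_a\cap Z$. Each lies in some $\Lambda_i$ with $i$ adjacent to $\Gamma$ and $\tau_i=a$, so the average of $|w_x-a|$ over it is at most $C\delta+o(1)$. By Step 2, the same holds in expectation for $w'$. Thus
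$$
S^{-1}\mathbb E\bigl(|X|+|X'|\bigr)\le(C\delta+o(1))\,\mathsf u\,\mathbb E|\Gamma| .\tag{4.8}
$$

*Step 4: Comparison.* Average the product state over $\omega$, $\omega'$ and $s$. We check that the result satisfies (4.6).

- The sites outside $V_a$ contribute at most $3^{d+1}\delta(L^d-\mathbb E|V_a|)$ to the sum.
- The sites of $V_a\cap Z$ contribute at most $\pi5^dq_nL^d$.
- On a block with $\tau_i=a$, the average of $|v_x-a|$ is at most $2\cdot3^d\delta$. So the sites of $V_a\setminus Z$ contribute at most $2\cdot3^d\delta\,\mathbb E|V_a|+\pi q_n'L^d$.

By (4.3), the total is at most $3^{d+1}\delta L^d$.

Consequently the mean of (4.7) is at least $dL^de^a$. After averaging over $\omega'$, each term of the second sum in (4.7) equals $e^a$, up to a reading cost whose total mean is $o(1)\mathsf u\,\mathbb E|\Gamma|$. At most $2d|X|$ bonds join the two regions, and $|e^a|\le C/S$. Using (4.8) and $e^a\ge e_L$, we obtain
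$$
\mathbb E\sum_{\langle x,y\rangle\subset V_a\setminus D}\mathcal D_{xy}\ge-(C\delta+o(1))\,\mathsf u\,\mathbb E|\Gamma| .\tag{4.9}
$$

Finally, combine (4.4), (4.5) and the three inequalities (4.9). This gives
$$
\mathbb E|\Gamma\cap\mathcal B|\le\bigl(C\delta^{1/d}+o(1)\bigr)\mathbb E|\Gamma| .
$$
Since $C$ does not depend on $\delta$ or $R$, the proposition follows. ∎

### 4.3 Proofs of the Key Estimate and the Main Theorem

*Proof of the Key Estimate.* Suppose that, along a sequence $S\to\infty$, there are points of differentiability $b$ with $m=m(b)\in[\epsilon,m_c-\epsilon]$. Theorem 1.1 and the monotonicity of the magnetization force $\lambda\to\lambda_c$, so the preceding results apply. Take $\delta$ small compared with $\epsilon$, then $R$ large, and then $p$ so small that $\sqrt p\ll\delta\epsilon$. Fix a sufficiently large $S$ from the sequence.

*Step 1: Large contours are rare.* Let $C_1=C_1(d)$ be such that at most $C_1^k$ connected sets of $k$ blocks contain a given block. We show by induction on $n$ that, for all large $L$,
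$$
q_n\le4(C_1\sqrt p)^{n+1}.\tag{4.10}
$$
Assume this for all indices below $n$. Then $q_n'\le C\sqrt p$ by (4.1), and $q_n\le2p$ by (4.2).

By concavity and differentiability, the magnetization of $P$ tends to $m$ as $L\to\infty$. On a block with $\tau_i=a$, the average of $\sigma_x/S$ is within $C\delta$ of $\mu(a)$. Hence, for large $L$,
$$
\bigl|m-m_c\,\mathbb P(\zeta_i=\pi/2)\bigr|\le C(\delta+\sqrt p).
$$
The reflection $x_1\mapsto-1-x_1$ preserves $P$ and the partition into blocks. It exchanges the sublattices, and so maps $v$ to $\pi-v$. Thus $\mathbb P(\zeta_i=0)=\mathbb P(\zeta_i=\pi)$.

It follows that each of the three labels in $\mathcal A$ has probability at least $\epsilon/4$. So $\mathbb E|V_a|\ge(\epsilon/4-3^dq_n)L^d$, and (4.3) holds.

Let $\Gamma'$ be the union of the clusters of $\Gamma$ in which fewer than half of the blocks belong to $\mathcal B$. Then $|\Gamma|\le2|\Gamma\cap\mathcal B|+|\Gamma'|$, and Proposition 4.2 gives $\mathbb E|\Gamma|\le2\mathbb E|\Gamma'|$.

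Given $\sigma$, a set of $k$ blocks, at least half of them outside $\mathcal B$, is entirely starred with probability at most $p^{k/2}$. Every cluster of $\Gamma$ has more than $n$ blocks. Therefore
$$
q_n\le2\sum_{k>n}(C_1\sqrt p)^k,
$$
which proves (4.10).

*Step 2: Large cubes carry a single label.* Let $\Lambda$ be a cube of $n^d$ blocks, and put $\bar m=|\Lambda|^{-1}\sum_{x\in\Lambda}\sigma_x/S$. If $\Gamma_n$ misses $\Lambda$, the label is constant on $\Lambda$. Hence, for large $n$ and then large $L$,
$$
\mathbb E\operatorname{dist}(\bar m,\{0,m_c\})\le C(\delta+\sqrt p)+2n^dq_n\le\epsilon/2 .\tag{4.11}
$$

*Step 3: Differentiability forces concentration.* Let $H_\Lambda(b)$ be the sum of $h_{xy}$ over the bonds within $\Lambda$. Tiling the lattice with copies of $\Lambda$ shows that, for $0<s\le1$,
$$
\frac{H_\Lambda(b)}{d|\Lambda|}\mp2s\bar m\ge e(b\pm s)-\frac Cn .
$$
The operator $\bar m$ commutes with $H_\Lambda(b)$, so we may choose the sign separately in each of its eigenspaces. Taking the expectation in $\sqrt P$ gives
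$$
2s\,\mathbb E|\bar m-m|\le e_L(b)-\min_\pm\bigl[e(b\pm s)\pm2sm\bigr]+\frac Cn .
$$
Let $L\to\infty$, then $n\to\infty$, and then $s\to0$. Since $e'(b)=-2m$, we obtain
$$
\lim_{n\to\infty}\limsup_{L\to\infty}\mathbb E|\bar m-m|=0 .
$$
Together with (4.11), this gives $\operatorname{dist}(m,\{0,m_c\})\le\epsilon/2$, a contradiction. ∎

*Proof of the Main Theorem.* Let $b_t=\inf\{b:m(b+)>m_c/2\}$. By Theorem 1.1 and monotonicity, $S(b_t-b_c)\to\lambda_c$ and $\limsup m(b_t+)\le m_c$ as $S\to\infty$. Also $m(b_t-)\ge0$ for large $S$, because $b_t>0$ and $e$ is even and concave.

For large $S$, the Key Estimate gives $m(b)<\epsilon$ at points of differentiability below $b_t$, and $m(b)>m_c-\epsilon$ at those above $b_t$. The one-sided derivatives of a concave function are the one-sided limits of its derivative along such points. Hence $m(b_t-)\le\epsilon$ and $m(b_t+)\ge m_c-\epsilon$. ∎

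## References

1. G. G. Batrouni and R. T. Scalettar, Phase separation in supersolids, *Phys. Rev. Lett.* **84** (2000), 1599.
2. M. Biskup and L. Chayes, Rigorous analysis of discontinuous phase transitions via mean-field bounds, *Commun. Math. Phys.* **238** (2003), 53–93.
3. M. Biskup, L. Chayes and S. Starr, Quantum spin systems at positive temperature, *Commun. Math. Phys.* **269** (2007), 611–657.
4. B. Bollobás and I. Leader, Edge-isoperimetric inequalities in the grid, *Combinatorica* **11** (1991), 299–314.
5. C. Borgs, R. Kotecký and D. Ueltschi, Low temperature phase diagrams for quantum perturbations of classical spin systems, *Commun. Math. Phys.* **181** (1996), 409–446.
6. H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators*, Springer, 1987.
7. N. Datta, R. Fernández and J. Fröhlich, Low-temperature phase diagrams of quantum lattice systems I, *J. Stat. Phys.* **84** (1996), 455–534.
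8. A. Deleporte, Quantum selection for spin systems, arXiv:1808.00718.
9. F. J. Dyson, E. H. Lieb and B. Simon, Phase transitions in quantum spin systems with isotropic and nonisotropic interactions, *J. Stat. Phys.* **18** (1978), 335–383.
10. J. Fröhlich and E. H. Lieb, Phase transitions in anisotropic lattice spin systems, *Commun. Math. Phys.* **60** (1978), 233–267.
11. T. Holstein and H. Primakoff, *Phys. Rev.* **58** (1940), 1098.
12. M. Holtschneider, S. Wessel and W. Selke, Classical and quantum two-dimensional anisotropic Heisenberg antiferromagnets, arXiv:cond-mat/0703135.
13. M. Kohno and M. Takahashi, Magnetization process of the spin-1/2 XXZ models on square and cubic lattices, *Phys. Rev. B* **56** (1997), 3212.
14. R. Kotecký and S. B. Shlosman, First-order phase transitions in large entropy lattice models, *Commun. Math. Phys.* **83** (1982), 493–515.
15. J. L. Lebowitz, A. Mazel and E. Presutti, Liquid–vapor phase transitions for systems with finite-range interactions, *J. Stat. Phys.* **94** (1999), 955–1025.
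16. E. H. Lieb, The classical limit of quantum spin systems, *Commun. Math. Phys.* **31** (1973), 327–340.
17. K.-S. Liu and M. E. Fisher, *J. Low Temp. Phys.* **10** (1973), 655.
18. H. Matsuda and T. Tsuneto, *Prog. Theor. Phys. Suppl.* **46** (1970), 411.
19. L. Modica, The gradient theory of phase transitions and the minimal interface criterion, *Arch. Rational Mech. Anal.* **98** (1987), 123–142.
20. L. Néel, *Ann. Phys. (Paris)* **5** (1936), 232.
21. N. J. Poulis, J. van den Handel, J. Ubbink, J. A. Poulis and C. J. Gorter, *Phys. Rev.* **82** (1951), 552.
22. Á. Timár, Boundary-connectivity via graph theory, *Proc. Amer. Math. Soc.* **141** (2013), 475–480.
23. D. Yamamoto, G. Marmorini and I. Danshita, Quantum phase diagram of the triangular-lattice XXZ model in a magnetic field, arXiv:1309.0086.
24. C. N. Yang and C. P. Yang, *Phys. Rev.* **151** (1966), 258.
25. S. Yunoki, Numerical study of the spin-flop transition in anisotropic spin-1/2 antiferromagnets, *Phys. Rev. B* **65** (2002), 092402.
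26. M. Zahradník, An alternate version of Pirogov–Sinai theory, *Commun. Math. Phys.* **93** (1984), 559–581.
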